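\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\renewcommand\phi\varphi
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Zz}{\mathscr{Z}}
\newcommand{\f}{\mathbf{f}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Normal numbers generated by sums of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Say that an arithmetic function generates a normal number if the concatenation of the base $g$ digits of its successive values is $g$-normal. We show that when a multiplicative function generates a normal number, the property survives the addition of arbitrary integer-valued multiplicative functions of no larger size, subject to mild nondegeneracy conditions. For instance, $|f(n)-n|$ generates a normal number for \emph{every} integer-valued multiplicative $f$ with $|f(n)|\le n^{1+o(1)}$, other than the identity. So does every nonconstant integer polynomial in $n$, $\phi(n)$, and $\sigma(n)$. The same method extends Daboussi's theorem to exponential sums with multiplicative functions in the phase. The main tool is a maximal inequality, proved by an entropy argument.
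\end{abstract}
\maketitle

\section{Introduction}
Fix an integer $g\ge2$. A real number is \emph{$g$-normal} when each string of $k$ digits appears in its base $g$ expansion with limiting frequency $g^{-k}$. The classical examples are built by concatenation. Given $F\colon\N\to\Z$, write
\[ \alpha_F:=0.\,|F(1)|\,|F(2)|\,|F(3)|\ldots, \]
where each value is spelled out in base $g$. Champernowne \cite{Ch} proved that $\alpha_F$ is normal for $F(n)=n$. Copeland and Erd\H{o}s \cite{CE} treated the sequence of primes, and Davenport and Erd\H{o}s \cite{DE} treated nonconstant polynomials.

Functions that depend on the factorization of $n$ came much later. De Koninck and K\'atai \cite{DKK11} handled the largest prime factor. Pollack and Vandehey \cite{PV} then handled all compositions of Euler's function $\phi$, the sum-of-divisors function $\sigma$, and Carmichael's function $\lambda$. To state their criterion, let $L(a)$ be the number of base $g$ digits of $|a|$, with $L(0)=1$. A function $F$ is of \emph{weakly polynomial growth} if $L(F(n))\ll\log n$ and $\sum_{n\le x}L(F(n))\gg x\log x$. A set is \emph{meager} if its counting function is $O(x^{\delta})$ for some $\delta<1$.

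\begin{thmA}
If $F\colon\N\to\N$ is of weakly polynomial growth, and every meager set has a preimage of density zero, then $\alpha_F$ is $g$-normal.
\end{thmA}

This criterion has two limitations. It cannot apply when $F(n)\ge n^{1+\delta}$, since the range of $F$ is then meager. It is also very hard to verify once two multiplicative functions are added together. Pollack and Vandehey ask whether it applies to $s(n)=\sigma(n)-n$, which is a weak form of a conjecture of Erd\H{o}s, Granville, Pomerance, and Spiro \cite{EGPS}. Pollack, Pomerance, and Thompson \cite{PPT} showed that sets with counting function at most $x^{1/2+o(1)}$ have density zero preimages under $s$. Very recently, Benli, Dartyge, Dombrowsky, Pollack, and Thompson \cite{BDDPT} proved that for almost all $n$, every digit occurs near each end of $s(n)$.

Here we show that normality is stable under addition for a general reason, which has nothing to do with the particular functions being added. We need two definitions. Let $\M$ denote the class of multiplicative functions $f\colon\N\to\Z$ satisfying $|f(n)|\le n^C$ for some constant $C$.

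\begin{df}
Two functions $f,f'\in\M$ are \emph{distant} if the primes $p$ with $|f(p)|\ne|f'(p)|$ have a divergent reciprocal sum.
\end{df}

\begin{df}
A function $f\colon\N\to\N$ is \emph{diffuse} if for each $\eta>0$ there is a $c>0$ with the following property. For large $x$, all but $\eta x$ of the integers $n\le x$ satisfy
\[ \#\{m\le x: f(m)=f(n)\}\le x^{1-c}. \]
\end{df}

\begin{thm}\label{thm:main}
Let $f_0\in\M$ be positive and diffuse, and suppose that $\alpha_{f_0}$ is $g$-normal. Let $f_1,\dots,f_r$ be any members of $\M$ distant from $f_0$, and put
\[ F=c_0f_0+c_1f_1+\dots+c_rf_r, \]
where the $c_i$ are integers and $c_0\neq0$. If $|F(n)|\le f_0(n)n^{o(1)}$ for almost all $n$, then $\alpha_F$ is $g$-normal.
\end{thm}

No regularity is asked of $f_1,\dots,f_r$. Their values at primes may be as mysterious as those of Ramanujan's $\tau$-function, so that $n^6+\tau(n)$ is an example. They may even be chosen with the aim of spoiling the digits of $f_0$. For two terms with $f_0(n)=n$, the hypothesis of distance can also be dropped.

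\begin{cor}\label{cor:id}
Let $f$ be an integer-valued multiplicative function with $|f(n)|\le n^{1+o(1)}$, other than the identity. Then
\[ 0.\,|f(1)-1|\,|f(2)-2|\,|f(3)-3|\ldots \]
is $g$-normal.
\end{cor}

This covers $s(n)$ and $n-\phi(n)$. We stress that it does so without verifying the hypothesis of Theorem A. The question of whether meager sets have density zero preimages under $s$ is not settled here.

Call $f\in\M$ \emph{polynomially defined} if there is a $Q\in\Z[T]$ with $f(p)=Q(p)$ for all large primes $p$. Examples are $n$, $\phi$, the divisor power sums, the Jordan totients, and the M\"obius function. Our next result treats the entire ring that such functions generate.

\begin{thm}\label{thm:ring}
Let $F$ be a polynomial, with integer coefficients, in finitely many polynomially defined functions. Then $\alpha_F$ is $g$-normal unless $|F(n)|\le n^{o(1)}$ for almost all $n$. In particular, $\alpha_F$ is $g$-normal whenever $F$ is a nonconstant integer polynomial in $n$, $\phi(n)$, and $\sigma(n)$.
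\end{thm}

The method is not confined to digits. A well-known theorem of Daboussi (see \cite{DD}) states that $\sum_{n\le x}\psi(n)e(\xi n)=o(x)$ for each irrational $\xi$ and each multiplicative $\psi$ with $|\psi|\le1$. Thus an \emph{additive} function in the phase cannot destroy the uniform distribution of $\xi n$ modulo $1$. K\'atai \cite{Ka} extended this to polynomials in place of $\xi n$. De Koninck and K\'atai \cite{DKK05} extended it to $\xi\sigma(n)$, under a Diophantine condition on $\xi$. We prove that \emph{multiplicative} functions in the phase cannot destroy it either.

\begin{thm}\label{thm:dab}
Let $\xi$ be irrational, let $k\in\N$, and let $\psi$ be a complex-valued multiplicative function with $|\psi|\le1$. If $f_1,\dots,f_r\in\M$ are distant from $n\mapsto n^k$, then
\[ \max_{\beta_1,\dots,\beta_r\in\R}\ \bigg|\sum_{n\le x}\psi(n)\,e\big(\xi n^k+\beta_1f_1(n)+\dots+\beta_rf_r(n)\big)\bigg|=o(x). \]
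\end{thm}

Here is the idea. As in Daboussi's work, we write $n=mq$, where $m$ collects the small prime factors of $n$. For fixed $q$, we face a sum of
\[ e\big(tf_0(m)+\theta_1f_1(m)+\dots+\theta_rf_r(m)\big) \]
over $m$. We know that $t$ is equidistributed as $q$ varies, but we know nothing about the $\theta_i$. So we prove that for most $t$, the sum is small for \emph{all} $\theta_1,\dots,\theta_r$. Sum-product methods bound related sums under nonconcentration hypotheses at many scales (see, for example, \cite{HdS}), but no such hypotheses are available to us. We use only the fact that integers of polynomial size have limited entropy. Polynomial growth plays a comparable role in the measure rigidity theorem of Einsiedler and Fish \cite{EF}.

In \S\ref{sec:weyl} we recast normality in terms of exponential sums. The maximal inequality is proved in \S\ref{sec:max} and adapted to multiplicative functions in \S\ref{sec:arith}. The results above are deduced in \S\S\ref{sec:proofs}--\ref{sec:ring}. In \S\ref{sec:end} we discuss extensions, and we answer the other question left open in \cite{PV}, which concerns functions with $f(n)\mid n$.

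\subsection*{Notation}
We put $e(t)=e^{2\pi it}$ and, following \cite{PV}, $\log x=\max\{1,\ln x\}$. The letter $p$ denotes a prime, and $\omega(n)$ counts the distinct primes dividing $n$. A statement holds for \emph{almost all} $n$ if the exceptions have asymptotic density zero. Vectors in $\Z^{r+1}$ have coordinates indexed by $0,1,\dots,r$. They are multiplied coordinatewise, while a dot denotes the inner product. Every random vector in $\Z^{r+1}$ takes only finitely many values, and $H$ is Shannon entropy, computed with natural logarithms.

\section{Proving normality \`a la Weyl}\label{sec:weyl}
Our first lemma passes from equidistribution on average to equidistribution for almost all $n$. Arguments of this kind are standard in the subject.

\begin{lem}\label{lem:weyl}
Let $F\colon\N\to\Z$ and $J\colon\N\to\N$, with $J(n)\ll\log n$. Suppose that for each integer $h\ne0$,
\begin{equation}\label{eq:weyl}
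\sum_{n\le x}\sum_{j=1}^{J(n)}e(hF(n)/g^j)=o(x\log x).
\end{equation}
Then for each Riemann integrable function $\Psi$ of period $1$,
\begin{equation}\label{eq:bal}
\sum_{n\le x}\bigg|\sum_{j=1}^{J(n)}\Psi(F(n)/g^j)-J(n)\int_0^1\Psi(t)\,dt\bigg|=o(x\log x).
\end{equation}
\end{lem}

\begin{proof}
First take $\Psi(t)=e(ht)$ with $h\ne0$. Fix $K$ and put $\Psi_K(t)=\frac1K\sum_{0\le k<K}e(hg^kt)$. Replacing $\Psi$ by $\Psi_K$ changes each inner sum by $O(K)$. Expanding the square and using \eqref{eq:weyl},
\[ \sum_{n\le x}\sum_{j\le J(n)}|\Psi_K(F(n)/g^j)|^2=\frac1K\sum_{n\le x}J(n)+o(x\log x). \]
By Cauchy--Schwarz, the left side of \eqref{eq:bal} is $O(K^{-1/2}x\log x)$ for large $x$. Since $K$ is arbitrary, \eqref{eq:bal} holds for trigonometric polynomials. A real Riemann integrable $\Psi$ lies between two trigonometric polynomials with nearly equal integrals, and the general case follows.
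\end{proof}

\begin{df}
A function $F\colon\N\to\Z$ is \emph{balanced} if $L(F(n))\ll\log n$ and \eqref{eq:bal} holds, for all $\Psi$, with $J(n)=L(F(n))$.
\end{df}

The following properties are immediate, because the terms of \eqref{eq:bal} are nonnegative.
\begin{enumerate}
\item If $F$ is balanced, then so is $cF$ for each integer $c$. Changing the signs of any of the values of $F$ also preserves the property.
\item If $|F(n)|\le n^{o(1)}$, then $F$ is balanced.
\item Let $L(F(n))\ll\log n$. Suppose that for each $\epsilon>0$ there are finitely many balanced functions, one of which agrees with $F$ at each $n$ outside a set of upper density at most $\epsilon$. Then $F$ is balanced.
\end{enumerate}

\begin{lem}\label{lem:equiv}
Let $F$ be of weakly polynomial growth. Then $\alpha_F$ is $g$-normal if and only if $F$ is balanced.
\end{lem}

\begin{proof}
We may assume that $F\ge0$. Number the digits of an integer $a\ge 0$ from the right. For $k\le j\le L(a)$, the digits in places $j,j-1,\dots,j-k+1$ spell a given word exactly when the fractional part of $a/g^j$ lies in a certain interval of length $g^{-k}$. Among the digits coming from $n\le x$, only $O(kx)$ occurrences of the word straddle two values of $F$, and a single value has $O(\log x)$ digits. Both quantities are negligible beside the total length, which is $\asymp x\log x$.

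Hence $\alpha_F$ is normal exactly when the points $F(n)/g^j$, with $n\le x$ and $j\le L(F(n))$, become equidistributed modulo $1$ as $x\to\infty$. This is implied by \eqref{eq:bal}. Conversely, it implies \eqref{eq:weyl}, and so \eqref{eq:bal}.
\end{proof}

\section{A maximal inequality}\label{sec:max}
For random vectors $A$ and $B$ in $\Z^{r+1}$, put
\[ \Delta(A;B):=H(\tilde A+\tilde B)-H(A)\ge0, \]
where $\tilde A,\tilde B$ are independent copies of $A,B$. When $\Delta(A;B)$ is small, we think of $A$ as absorbing $B$. If $A,B,D$ are independent, then
\begin{align}
\Delta(A+B;D)&\le\Delta(A;D),\label{eq:KV}\\
\Delta(A;B)\le\Delta(A;B+D)&\le\Delta(A;B)+\Delta(A;D),\label{eq:sub}\\
\Delta(A;-A)&\le2\Delta(A;A).\label{eq:ruzsa}
\end{align}
The first inequality is due to Kaimanovich and Vershik \cite{KV}, and the second line follows from it. The third is a case of the entropic Ruzsa triangle inequality. See \cite{Ru,Tao}.

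Throughout this section, $K:=3(r+1)$. For large $M$, a random vector whose coordinates are $O(M^2)$ has entropy at most $K\log M$. This bound lets us extend \eqref{eq:sub} to dependent summands.

\begin{lem}\label{lem:absorb}
Given $r$, $s$, and $\eta>0$, there is a $\gamma>0$ such that the following holds for all large $M$. Let $Y_1,\dots,Y_s$ be random vectors in $\Z^{r+1}\cap[-M^2,M^2]^{r+1}$, not necessarily independent. If $\Delta(V;Y_i)\le\gamma\log M$ for each $i$, then for all choices of sign,
\[ \Delta(V;\pm Y_1\pm\dots\pm Y_s)\le\eta\log M. \]
\end{lem}

\begin{proof}
Put $\delta=\eta/(6s)$, $I=\lceil K/\delta\rceil$, and $\gamma=\eta/(2^{I+1}s)$. Let $D$ be the sum of mutually independent copies of $Y_1,\dots,Y_s$, and let $D_k$ be the sum of $k$ independent copies of $D$. Since $H(D_{2^I})\le K\log M$, there is a power of two $k<2^I$ with $H(D_{2k})-H(D_k)\le\delta\log M$. Set $W=D_k$. By \eqref{eq:sub} and \eqref{eq:ruzsa},
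\begin{equation}\label{eq:W}
\Delta(W;Y_i)\le\delta\log M\quad\text{and}\quad\Delta(W;\pm W)\le2\delta\log M.
\end{equation}

Write $Y=\sum_i\epsilon_iY_i$, with $\epsilon_i=\pm1$. Take copies $W_0,\dots,W_s$ of $W$, independent of each other and of $(Y_1,\dots,Y_s)$. The vector $W_0+Y$ is a function of each of the tuples
\[ T=\Big(W_1+Y_1,\dots,W_s+Y_s,\ W_0-\sum_i\epsilon_iW_i\Big),\qquad R=(W_0,Y_1,\dots,Y_s). \]
Therefore
\[ H(T)\ge H(W_0+Y)+H(T\mid R)=H(W_0+Y)+sH(W). \]
On the other hand, bounding the entropy of each entry of $T$ by \eqref{eq:sub} and \eqref{eq:W} gives $H(T)\le(s+1)H(W)+3s\delta\log M$. Thus $\Delta(W;Y)\le\frac12\eta\log M$.

Finally, take $V,W,Y$ independent. By \eqref{eq:KV} and \eqref{eq:sub},
\begin{align*}
\Delta(V;Y)\le\Delta(V;W+Y)&=\Delta(V;W)+\Delta(V+W;Y)\\
&\le ks\gamma\log M+\tfrac12\eta\log M\le\eta\log M.\qedhere
\end{align*}
\end{proof}

\begin{df}
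A random vector $Z$ in $\Z^{r+1}$ is \emph{$\epsilon$-separating} if every set $\Zz$ with $\Prob(Z\in\Zz)\ge\epsilon$ generates an additive group containing a vector $(u,0,\dots,0)$ with $u\ne0$.
\end{df}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:max}
Let $\epsilon,c\in(0,1)$, and let $Z$ be $\frac\epsilon2$-separating. The following holds once $M$ is large in terms of $\epsilon$, $c$, and the law of $Z$. Let $X$ be a random vector in $\Z^{r+1}\cap[-M,M]^{r+1}$, independent of $Z$, whose zeroth coordinate takes each value with probability at most $M^{-c}$. Let $w$ be any complex random variable with $|w|\le1$. Then
\[ \int_0^1\max_{\theta\in\R^r}\big|\Ex\,w\,e\big((t,\theta)\cdot ZX\big)\big|\,dt\le\epsilon. \]
\end{prop}

\begin{proof}
We first fix some constants. For each subset $\Zz$ of the support of $Z$ having probability at least $\epsilon/2$, choose a relation
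\begin{equation}\label{eq:rel}
\pm z_1\pm\dots\pm z_s=(u,0,\dots,0),\qquad z_i\in\Zz,\quad u\ne0,
\end{equation}
with repetitions allowed. Only finitely many values of $s$ arise. Let $\gamma$ be admissible in Lemma \ref{lem:absorb} for all of them, with $\eta=c/4$. Choose an even integer $N$ so large that
\begin{equation}\label{eq:N}
(N+1)^{K/\gamma}(\epsilon/2)^{N-K/\gamma}<\epsilon^N/8.
\end{equation}
Put $\beta=\epsilon^N$, $\kappa=c/(8K)$, and $\delta=\kappa\beta^2/100$. Implied constants below may depend on these quantities and on $Z$, but not on $M$, $X$, or $w$.

Suppose that the conclusion fails. By uniform continuity, there is a step function $\theta(t)$ such that, with $v(t)=(t,\theta(t))$, the function $S(t)=\Ex\,w\,e(v(t)\cdot ZX)$ has $\int_0^1|S(t)|\,dt>\epsilon$. For $k\in\Z^{r+1}$, let
\[ b(k)=\int_0^1e(v(t)\cdot k)\,dt. \]
For fixed $k_1,\dots,k_r$, these are the Fourier coefficients of a function of modulus $1$. Hence
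\begin{equation}\label{eq:parseval}
\sum_{k_0\in\Z}|b(k_0,k_1,\dots,k_r)|^2=1.
\end{equation}
Take independent copies $(Z^{(j)},X^{(j)})$ of $(Z,X)$, and set $V=\sum_{j=1}^N(-1)^jZ^{(j)}X^{(j)}$. By H\"older's inequality, and on expanding the power,
\begin{equation}\label{eq:holder}
\beta\le\int_0^1|S(t)|^N\,dt\le\Ex|b(V)|.
\end{equation}

We next show that $b(V)$ is nearly determined by a bounded amount of information about each summand. We do this by random sampling, in the spirit of Croot and Sisask \cite{CS}. Let $\ell=\lceil\delta^{-2}\rceil$. If $t_1,\dots,t_\ell$ are independent and uniform in $[0,1]$, then $\frac1\ell\sum_ie(v(t_i)\cdot k)$ has mean $b(k)$ and variance at most $\delta^2$, for each $k$. So we can fix $t_1,\dots,t_\ell$ with
\[ \Ex\bigg|b(V)-\frac1\ell\sum_{i=1}^{\ell}e(v(t_i)\cdot V)\bigg|\le\delta. \]
Partition $\Z^{r+1}$ into $O(1)$ \emph{cells}, in such a way that each function $k\mapsto e(v(t_i)\cdot zk)$, with $i\le\ell$ and $z$ in the support of $Z$, varies by at most $\delta/N$ on each cell. Let the \emph{type} $\tau_j$ be the pair consisting of $Z^{(j)}$ and the cell containing $X^{(j)}$. Write $\tau=(\tau_1,\dots,\tau_N)$. Then there is a function $B(\tau)$ with $|B|\le1$ and $\Ex|b(V)-B(\tau)|\le2\delta$.

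By \eqref{eq:holder}, we have $|B(\tau)|\ge\beta/2$ with probability at least $\beta/2-2\delta$. By Markov's inequality, the conditional mean of $|b(V)-B(\tau)|$ given $\tau$ exceeds $\kappa\beta/4$ with probability at most $8\delta/(\kappa\beta)=0.08\beta$. So with probability at least $\beta/4$, the sequence $\tau$ is \emph{good}, meaning that
\[ \Prob\big(|b(V)|<\beta/4\ \big|\ \tau\big)\le\kappa. \]

Let $V_\tau$ denote $V$ conditioned on $\tau$, and let $V_\tau'$ consist of its last $r$ coordinates. By \eqref{eq:parseval}, each value of $V_\tau'$ has at most $16/\beta^2$ completions $k$ with $|b(k)|\ge\beta/4$. We condition on whether or not this inequality holds at $k=V_\tau$. For good $\tau$, this gives
\begin{equation}\label{eq:upper}
H(V_\tau)-H(V_\tau')\le\ln2+\ln(16/\beta^2)+\kappa K\log M=\frac c8\log M+O(1).
\end{equation}
We will find a good $\tau$ for which \eqref{eq:upper} is false.

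Call a cell $\Cc$ \emph{heavy} if $\Prob(X\in\Cc)\ge M^{-c/2}$, and let $X_{\Cc}$ be $X$ conditioned to lie in $\Cc$. The probability that $\tau$ involves a cell that is not heavy is $O(M^{-c/2})$. Given $\tau$, the summands of $V$ remain independent. Let $U_j$ be the sum of the first $j$ of them, so that $U_0=0$, $U_N=V_\tau$, and the law of $U_j$ depends only on $\tau_1,\dots,\tau_j$. Say that a type $(z,\Cc)$ is \emph{absorbed at step $j$} if $\Cc$ is heavy and
\[ \Delta\big(U_{j-1};(-1)^jzX_{\Cc}\big)\le\gamma\log M. \]
Say that step $j$ is \emph{saturated} if the types absorbed there have total probability at least $\epsilon/2$. Both notions depend only on $\tau_1,\dots,\tau_{j-1}$.

The entropies $H(U_j)$ are nondecreasing and at most $K\log M$. So if all the cells in $\tau$ are heavy, then $\tau_j$ is absorbed at step $j$ for all but at most $K/\gamma$ indices $j$. Now prescribe a set of $n$ indices. By successive conditioning, the probability that each of these steps is unsaturated, and yet absorbs its own type $\tau_j$, is at most $(\epsilon/2)^n$. We sum over the possible sets of exceptional indices and use \eqref{eq:N}. It follows that, with probability less than $\beta/8$, all cells are heavy and no step is saturated.

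For large $M$, there is thus a good $\tau$ with a saturated step $j$. Fix it. Since $Z$ and $X$ are independent, there is a heavy cell $\Cc$ for which
\[ \Zz=\{z:(z,\Cc)\text{ is absorbed at step }j\} \]
has probability at least $\epsilon/2$. Put $Y=(-1)^jX_{\Cc}$, taken independent of $V_\tau$, and let $Y_0$ be its zeroth coordinate. By \eqref{eq:KV}, we have $\Delta(V_\tau;zY)\le\gamma\log M$ for each $z\in\Zz$. Apply Lemma \ref{lem:absorb} to $z_1Y,\dots,z_sY$, with the $z_i$ as in \eqref{eq:rel}. This yields
\[ H\big(V_\tau+(uY_0,0,\dots,0)\big)\le H(V_\tau)+\frac c4\log M. \]
Conditioning on the last $r$ coordinates shows that the left side is at least $H(V'_\tau)+H(Y_0)$. Since $\Cc$ is heavy, $Y_0$ takes each value with probability at most $M^{-c/2}$, so that $H(Y_0)\ge\frac c2\log M$. Hence $H(V_\tau)-H(V_\tau')\ge\frac c4\log M$. This contradicts \eqref{eq:upper} when $M$ is large.
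\end{proof}

\section{Arithmetic preparation}\label{sec:arith}
In this section $r\ge1$, the function $f_0\in\M$ is positive and diffuse, and $f_1,\dots,f_r\in\M$ are distant from $f_0$. We write $\f=(f_0,\dots,f_r)$ and fix $C\geq 1$ with $|f_i(n)|\le n^C$ for all $i$ and $n$. The very small primes dividing $n$ will supply the vector $Z$, and somewhat larger primes will supply $X$.

\begin{lem}\label{lem:halasz}
For $1\le i\le r$, the number of $m\le R$ with $f_i(m)/f_0(m)=\rho$ is $o(R)$ as $R\to\infty$, uniformly in $\rho\ne0$.
\end{lem}

\begin{proof}
Hal\'asz \cite{Ha} proved that a real additive function $a$ assumes any one value at most $O(R/\sqrt{E(R)})$ times on $[1,R]$, where $E(R)=\sum_{p\le R,\ a(p)\ne0}1/p$ and the implied constant is absolute. Define $a(p^k)=\ln|f_i(p^k)/f_0(p^k)|$ if $f_i(p^k)\ne0$, and $a(p^k)=1$ otherwise. Then $E(R)\to\infty$, and each $m$ counted in the lemma has $a(m)=\ln|\rho|$.
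\end{proof}

Let $0<\delta<1$ and $1\le y'<y$. The \emph{$(y',y]$-part} of $n$ is its largest divisor composed of primes from $(y',y]$. A \emph{segment} is the set of integers composed of such primes that lie in an interval $[R/(1+\delta),R)$, where $R$ is a positive integral power of $1+\delta$. For $b>0$, a segment is \emph{$b$-regular} if $y^b\le R\le y^{1/b}$ and it has at least $bR$ elements.

\begin{lem}\label{lem:seg}
Given $y'$, $\delta$, and $\eta>0$, there is a $b>0$ with the following property. For all large $y$, the integers whose $(y',y]$-part lies in a $b$-regular segment have density at least $1-\eta$.
\end{lem}

\begin{proof}
The integers with $(y',y]$-part $m$ have density $\Pi/m$, where
\[ \Pi=\prod_{y'<p\le y}(1-1/p)\ll_{y'}1/\log y. \]
These densities form a probability distribution, under which $\ln m$ has mean $\sum_{y'<p\le y}\frac{\ln p}{p-1}\ll\log y$. So we can fix $u=u(\eta)$ such that the segments with $R>y^u$ have total probability at most $\eta/2$. Those with $R<y^b$ have total probability $O_{y'}(b+1/\log y)$. A segment with fewer than $bR$ elements has probability at most $2b\Pi$, and there are $O(u\delta^{-1}\log y)$ segments with $R\le y^u$. It now suffices to take $b\le1/u$ small enough.
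\end{proof}

\begin{prop}\label{prop:blocks}
Let $0<\epsilon<1$, and let $\psi$ be an arithmetic function with $|\psi|\le1$. There is a number $y$, together with finitely many disjoint finite sets $\B$ of integers composed of primes up to $y$, such that:
\begin{enumerate}
\item $\max\B\le(1+\epsilon)\min\B$ for each $\B$;
\item the integers whose $(1,y]$-part lies in some $\B$ have density at least $1-\epsilon$;
\item for each $\B$, the continuous function
\[ \Phi_{\B}(t):=\max_{\theta\in\R^r}\bigg|\frac1{\#\B}\sum_{m\in\B}\psi(m)\,e\big((t,\theta)\cdot\f(m)\big)\bigg| \]
satisfies $\int_0^1\Phi_{\B}(t)\,dt\le\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\delta$ by $(1+\delta)^{r+1}=1+\epsilon$, put $\eta=\epsilon/(r+1)$, and fix $\kappa>0$ with $r\kappa<(\epsilon/4)^{2^r}$. We choose $1=y_0<y_1<\dots<y_{r+1}=y$ in turn, each so large that Lemma \ref{lem:seg} applies to $(y_{i-1},y_i]$. The resulting constant $b_i$ does not depend on $y_i$. For $i\le r$, Lemma \ref{lem:halasz} therefore lets us impose a further requirement on $y_i$. Namely, on every $b_i$-regular segment, $f_i/f_0$ is to take each nonzero value on a proportion at most $\kappa$ of the elements.

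Our sets $\B$ are the product sets $\A_1\A_2\cdots\A_{r+1}$, where $\A_i$ is a $b_i$-regular segment for $(y_{i-1},y_i]$. Properties (i) and (ii) are clear. We show that (iii) holds if $y$ is large enough.

Choose $m_i$ uniformly and independently from $\A_i$, and put $Z=\f(m_1\cdots m_r)$. We claim that $Z$ is $\frac\epsilon4$-separating. Suppose that $\Prob(Z\in\Zz)\ge\epsilon/4$. Draw two independent elements $m_i,m_i'$ from each of $\A_1,\dots,\A_r$, and form the $2^r$ products that use one element from each pair. By $r$ applications of Cauchy--Schwarz, $\f$ maps all of these products into $\Zz$ with probability at least $(\epsilon/4)^{2^r}$. This exceeds $r\kappa$. So there is such a choice in which, for each $i$, the ratios $f_i(m_i)/f_0(m_i)$ and $f_i(m_i')/f_0(m_i')$ are either distinct or both zero. Put
\[ v_i=\begin{cases}\f(m_i)&\text{if }f_i(m_i)=0,\\ f_i(m_i')\f(m_i)-f_i(m_i)\f(m_i')&\text{otherwise.}\end{cases} \]
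The $i$th coordinate of $v_i$ vanishes and its zeroth does not. Hence $v_1\cdots v_r=(u,0,\dots,0)$ with $u\ne0$. By multiplicativity, this product expands into an integer combination of elements of $\Zz$. The claim follows.

Now let $R$ be the endpoint belonging to $\A_{r+1}$, and write $b=b_{r+1}$. Since $f_0$ is diffuse, there is a $c\in(0,1)$, independent of $y$, with the following property. After deleting at most $\frac12\epsilon bR$ elements of $\A_{r+1}$, no value of $f_0$ is taken more than $R^{1-c}$ times on what remains. Choose $m_{r+1}$ uniformly from what remains, independently of $m_1,\dots,m_r$. Put $X=\f(m_{r+1})$ and $M=R^C$. For large $y$, the zeroth coordinate of $X$ takes each value with probability at most $2R^{-c}/b\le M^{-c/(2C)}$.

There are finitely many possible laws for $Z$, none of which depends on $y$, while $M\ge y^b$. So for large $y$, Proposition \ref{prop:max} applies to all of them, with $\epsilon/2$ in place of $\epsilon$ and with $w=\psi(m_1\cdots m_{r+1})$. The deleted elements contribute at most $\epsilon/2$ to $\Phi_{\B}$, and (iii) follows.
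\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dab}}\label{sec:proofs}
Fix $\epsilon\in(0,1)$, and take $y$ and the sets $\B$ from Proposition \ref{prop:blocks}. For each $\B$, let $\sum_q^*$ run over the $q\le x/\max\B$ having no prime factor up to $y$. The products $mq$, with $m\in\B$ and $q$ in this range, are distinct integers in $[1,x]$. By (i) and (ii), there are at least $(\frac{1-\epsilon}{1+\epsilon}+o(1))x$ of them in all. So for large $x$ and any function $G$,
\begin{equation}\label{eq:split}
\bigg|\sum_{n\le x}G(n)\bigg|\le\sum_{\B}\sideset{}{^*}\sum_q\bigg|\sum_{m\in\B}G(mq)\bigg|+3\epsilon x\max_{n\le x}|G(n)|,
\end{equation}
and also $\sum_{\B}\sum_q^*\#\B\le x$.

\begin{proof}[Proof of Theorem \ref{thm:dab}]
The function $f_0(n)=n^k$ is injective, and so diffuse. Let $G(n)$ be the summand in the theorem. Whatever the $\beta_i$ may be, multiplicativity gives
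\[ \bigg|\sum_{m\in\B}G(mq)\bigg|\le\#\B\cdot\Phi_{\B}(\xi q^k). \]
Here $q$ runs through a fixed union of residue classes, on each of which $\xi q^k$ is uniformly distributed modulo $1$ by Weyl's theorem. So the average of $\Phi_{\B}(\xi q^k)$ is at most $\epsilon+o(1)$. Thus \eqref{eq:split} is at most $(4\epsilon+o(1))x$, uniformly in the $\beta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $r\ge1$, since the indicator function of $\{1\}$ can be included among the $f_i$ with coefficient zero. As $f_0$ is diffuse, there is a $c>0$ for which $f_0(n)>x^{c}$ for at least half of the $n\le x$, once $x$ is large. Thus $f_0$ is of weakly polynomial growth, and it is balanced by Lemma \ref{lem:equiv}.

Put $J(n)=L(f_0(n))$ and fix an integer $h\ne0$. We apply \eqref{eq:split} with $\psi=1$ and
\[ G(n)=\sum_{j\le J(n)}e(hF(n)/g^j). \]
For $m\in\B$, we have $J(mq)=J(q)+O_\epsilon(1)$ and
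\begin{equation}\label{eq:factor}
F(mq)=\sum_{i=0}^rc_if_i(q)f_i(m).
\end{equation}
Consequently,
\[ \bigg|\sum_{m\in\B}G(mq)\bigg|\le\#\B\bigg(\sum_{j\le J(q)}\Phi_{\B}\big(hc_0f_0(q)/g^j\big)+O_\epsilon(1)\bigg). \]
We use that $f_0$ is balanced, with $\Psi(t)=\Phi_{\B}(hc_0t)$. The sum on $j$ is at most $\epsilon J(q)$, apart from errors whose total over $q\le x$ is $o(x\log x)$. So \eqref{eq:split} is $O(\epsilon x\log x)$ for large $x$, with an implied constant independent of $\epsilon$. This proves \eqref{eq:weyl}, and hence \eqref{eq:bal}, for the present $J$.

It remains to compare $J(n)$ with $L(F(n))$. The size hypothesis on $F$, together with $L(F(n))\ll\log n$, gives
\[ \sum_{n\le x}\max\{0,L(F(n))-J(n)\}=o(x\log x). \]
In the other direction, $|F(n)/g^j|\le g^{-k}$ whenever $j\ge L(F(n))+k$. So \eqref{eq:bal} shows that for each fixed $k$ and all large $x$,
\[ \sum_{n\le x}\max\{0,J(n)-L(F(n))\}\ll g^{-k}x\log x. \]
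Therefore
\begin{equation}\label{eq:length}
\sum_{n\le x}\big|L(F(n))-L(f_0(n))\big|=o(x\log x).
\end{equation}
It follows that $F$ is balanced and of weakly polynomial growth. Lemma \ref{lem:equiv} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:id}]
Put $F(n)=f(n)-n$. If $f$ is distant from the identity, combine Theorem \ref{thm:main} with Champernowne's theorem. Otherwise, the set $\mathscr P$ of primes with $|f(p)|\ne p$ has a convergent reciprocal sum. Write $n=ab$, where $b$ is the product of the primes $p\notin\mathscr P$ with $p\parallel n$. Then $F(n)=(\pm f(a)-a)b$. For each $\epsilon>0$, finitely many values of $a$ account for all $n$ outside a set of upper density at most $\epsilon$. The identity is balanced, and so is each function $n\mapsto c\lfloor n/a\rfloor$ with $c\in\Z$. Hence $F$ is balanced, by property (iii) of \S\ref{sec:weyl}.

To check the growth condition, fix $n_0$ with $f(n_0)\ne n_0$. The squarefree $b$ that are coprime to $n_0$ and have no prime factor in $\mathscr P$ form a set of positive density. For each of them, either $f(b)=-b$ and $|F(b)|=2b$, or $f(b)=b$ and $|F(n_0b)|\ge b$. Thus $F$ is of weakly polynomial growth, and Lemma \ref{lem:equiv} applies.
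\end{proof}

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}
To apply Theorem \ref{thm:main}, we need a supply of functions $f_0$.

\begin{prop}\label{prop:poly}
Let $f\in\M$ be positive, with $f(p)=Q(p)$ for all large $p$, where $Q\in\Z[T]$ has degree $d\ge1$. Then $f$ is diffuse and $\alpha_f$ is $g$-normal.
\end{prop}

\begin{proof}
Fix $C$ with $f(n)\le n^C$, and let $\delta>0$ be small. Write each $n\le x$ as $mp_1\cdots p_k$, where $m$ is its $(1,x^{\delta^2}]$-part. The average of $\ln m$ is $O(\delta^2\log x)$. So all but $O(\delta x)$ of the $n\le x$ are \emph{typical}, in the sense that $n>\delta x$, $m\le x^\delta$, and the $p_i$ are distinct. For typical $n$, we have $1\le k\le\delta^{-2}$ and
\[ f(n)=f(m)Q(p_1)\cdots Q(p_k). \]

Given $f(n)$ and $n/p_1$, there are at most $d$ choices for $p_1$. So $f$ takes any one value on at most $dx^{1-\delta^2}$ typical $n$. There are at most $x^{\delta^2/2}$ values with more than $x^{1-\delta^2/2}$ preimages in $[1,x]$, and these account for only $o(x)$ typical $n$. Since $\delta$ is arbitrary, $f$ is diffuse.

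We turn to the digits. Sort the typical $n$ according to $m$, $k$, and the powers of two $N_i$ with $N_i<p_i\le2N_i$. Put $N=N_1\cdots N_k$, so that $x^{1-2\delta}\le N\le x/m$ for large $x$. Let $u$ range over \emph{all} integer points of $\prod_i(N_i,2N_i]$, and set $A(u)=f(m)Q(u_1)\cdots Q(u_k)$. Call $j$ \emph{central} if
\[ x^{(C+3)\delta}\le g^j\le x^{d-3d\delta}. \]
For typical $n$, every central $j$ is a digit place of $f(n)$, and only $O_f(\delta\log x)$ of its places are not central.

For central $j$ and $1\le h\le x^\delta$, consider $S=\sum_ue(hA(u)/g^j)$. Let $a$ be the leading coefficient of $Q$, and put $\vartheta=hf(m)(a\,d!)^k/g^j$ and $D=dk$. The reduced denominator $q$ of $\vartheta$ satisfies $x^\delta\le q\le N^dx^{-\delta}$. We apply Weyl differencing $d-1$ times in $u_1$ and $d$ times in each other variable. The phase becomes linear in $u_1$, and we obtain
\[ |S/N|^{2^{D-1}}\ll_{\delta,d} N^{-d}\sum_{v_1,\dots,v_{D-1}}\min\big\{N_1,\|\vartheta v_1\cdots v_{D-1}\|^{-1}\big\}. \]
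Here $\|\cdot\|$ is the distance to the nearest integer, and each shift $v$ of the variable $u_i$ satisfies $|v|<N_i$. The terms with a vanishing shift contribute $O_{\delta,d}(1/\min_iN_i)$. For the others, we use the divisor bound and the standard estimate \cite[Lemma 2.2]{Va}
\[ \sum_{1\le v\le P}\min\{N_1,\|\vartheta v\|^{-1}\}\ll(PN_1/q+P+q)\log(2Pq), \]
with $P=N^d/N_1$. This gives $|S/N|^{2^{D-1}}\le x^{-\delta^2+o(1)}$. Hence $|S|\le Nx^{-3\rho}$ for large $x$, where $\rho=\frac13\delta^22^{-d/\delta^2}$. By the Erd\H{o}s--Tur\'an inequality, the points $A(u)/g^j$ have discrepancy at most $x^{-2\rho}$ modulo $1$.

Let $\ell=\lfloor\rho\ln x/\ln g\rfloor$. It follows that any given string of length $\ell$ occupies places $j,\dots,j-\ell+1$ of $A(u)$ for at most $2Ng^{-\ell}$ points $u$. Fix a word of length $t$. Call a string of length $\ell$ \emph{bad} if the number of occurrences of the word in it differs from $\ell g^{-t}$ by more than $\delta\ell$. By the lemma of Copeland and Erd\H{o}s \cite[p.~858]{CE}, there are at most $g^{(1-c)\ell}$ bad strings for large $\ell$, where $c=c(\delta,t,g)>0$. So for each central $j$, only $O(Nx^{-c\rho})$ points $u$ produce a bad string.

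We sum this bound over $j$, $k$, the $N_i$, and $m$, using $N\le x/m$. The result is that all but $o(x)$ typical $n$ have no bad string starting at any central place of $f(n)$. For these $n$, we cut the central places into consecutive strings of length $\ell$. The word then occurs $g^{-t}L(f(n))+O_f(\delta\log x)$ times in $f(n)$. Since $\delta$ is arbitrary and $f$ is of weakly polynomial growth, $\alpha_f$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
A product of polynomially defined functions is polynomially defined. So $F=\sum_ic_if_i$, where $f_i(p)=Q_i(p)$ for all $p>y$, say. Enlarge $y$ so that for $p>y$, each nonzero $Q_i$ has at $p$ the sign of its leading coefficient. For each $Q$ among the $\pm Q_i$ that has a positive leading coefficient, put
\[ f_Q(n)=\prod_{p\parallel n,\ p>y}Q(p). \]
These functions are positive, belong to $\M$, and are pairwise distant.

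Write $n=ab$, where $b$ is the product of the primes $p>y$ with $p\parallel n$. Divide the integers with $b>1$ into classes, according to $a$ and the parity of $\omega(b)$. Each nonempty class has positive density, by the prime number theorem. For each $\epsilon>0$, finitely many classes cover all $n$ outside a set of upper density at most $\epsilon$. On a given class, $F$ agrees with a fixed integer combination $F^*=\sum_Qc_Qf_Q$.

Suppose first that $c_Q=0$ for all nonconstant $Q$. Then $F^*(n)\ll e^{O(\omega(n))}=n^{o(1)}$, and so $F^*$ is balanced. Otherwise, choose $Q$ of largest degree with $c_Q\ne0$. Then $F^*(n)\ll e^{O(\omega(n))}f_Q(n)$. By Proposition \ref{prop:poly}, we may apply Theorem \ref{thm:main} with $f_0=f_Q$, and its proof shows that $F^*$ is balanced. So by property (iii) of \S\ref{sec:weyl}, $F$ is balanced.

If every class is of the first kind, then $|F(n)|\le n^{o(1)}$ for almost all $n$. If some class is of the second kind, then $f_Q(n)\ge n^{1-o(1)}$ on that class. Now \eqref{eq:length}, applied to $F^*$, shows that $F$ is of weakly polynomial growth, and $\alpha_F$ is normal by Lemma \ref{lem:equiv}.

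For the last assertion, note that distinct monomials $n^i\phi(n)^j\sigma(n)^k$ correspond to distinct monic polynomials $T^i(T-1)^j(T+1)^k$. Thus the classes with $a=1$ are of the second kind.
\end{proof}

\section{Concluding thoughts}\label{sec:end}

\subsection{Adding compositions}
Say that an integer-valued function $F_i$ of polynomial size has \emph{multiplier} $f_i\in\M$ if, for each fixed $m$, we have $F_i(mq)=f_i(m)F_i(q)$ for almost all $q$ coprime to $m$. Theorem \ref{thm:main} remains true for
\[ F=c_0f_0+c_1F_1+\dots+c_rF_r, \]
provided that the multipliers are distant from $f_0$. Indeed, only finitely many $m$ occur in \eqref{eq:factor}. That identity therefore holds, with $F_i(q)$ in place of $f_i(q)$, outside a set of $q$ of density zero. Such $q$ contribute $o(x\log x)$ to \eqref{eq:split}, and the rest of the proof is unchanged.

Many of the compositions studied in \cite{PV} have multipliers. Any fixed positive integer divides $\lambda(q)$, $\phi(q)$, and $\sigma(q)$ for almost all $q$. Hence a composition whose innermost function is $\lambda$ has multiplier $1$. Moreover, if $a^k\mid b$ with $k\ge1$, then $\phi(ab)=a\phi(b)$ and $a^{k-1}\mid\phi(b)$. So the iterates of $\phi$ have multiplier $\phi$, while $\phi\circ\dots\circ\phi\circ\sigma$ has multiplier $\sigma$. For example, each of
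\[ n-\lambda(n),\qquad\sigma(n)-\phi(\phi(n)),\qquad n+\phi(\sigma(n)) \]
generates a $g$-normal number.

\subsection{Functions dividing their arguments}
Let $f\colon\N\to\N$ be multiplicative with $f(n)\mid n$ for all $n$, and put $\G=\{p:f(p)=p\}$. It is shown in \cite[\S5.1]{PV} that $\alpha_f$ is normal when $\sum_{p\in\G}\log p/p$ diverges. The case of an infinite $\G$ with a convergent sum is left open there. We show that their condition is also necessary.

\begin{prop}
If $\sum_{p\in\G}\log p/p<\infty$, then $\alpha_f$ is not $g$-normal.
\end{prop}

\begin{proof}
Call $p^k$ \emph{active} if $p\in\G$ or $k\ge2$. Then $f=1$ on all other prime powers, and $\sum\ln(p^k)/p^k$ converges when taken over the active ones. In particular, $\sum_{n\le x}L(f(n))\le Cx$ for some $C$. Fix an integer $y$ such that the terms with $p^k>y$ contribute less than $1/100$ to the convergent sum. Let $t(n)$ be the product of the active $p^k>y$ with $p^k\parallel n$. Then $f(n)$ is determined by $t(n)$ and the class of $n$ modulo $Q=(y!)^2$, and $\sum_{n\le x}\ln t(n)\le x/100$.

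Fix $\ell$. For large $x$, at least half of the $n\le x$ satisfy $t(n+1)\cdots t(n+\ell)\le e^{3\ell/100}$. The number of $\ell$-tuples of positive integers with so small a product is at most
\[ \sum_{t_1,\dots,t_\ell\ge1}\bigg(\frac{e^{3\ell/100}}{t_1\cdots t_\ell}\bigg)^3=\big(e^{9/100}\zeta(3)\big)^\ell<1.4^\ell. \]
For these $n$, the $\ell$ digits of $\alpha_f$ that begin with the first digit of $f(n+1)$ therefore form one of at most $Q\cdot1.4^\ell$ words. If $\alpha_f$ were normal, comparing frequencies would give $1/(2C)\le Q(1.4/g)^\ell$. This is false for large $\ell$.
\end{proof}

\subsection{The limits of the method}
Some restriction on growth is needed in Theorem \ref{thm:dab}. Let $a$ be the additive function with $a(p^k)=10\cdot2^{p^k}$, and put $f(n)=2^{a(n)}$. The values $a(n)$ are distinct multiples of $10$. So we can choose $\beta$ whose ten binary digits following place $a(n)$ are the first ten digits of the fractional part of $-\xi n$, for every $n$. Then $\xi n+\beta f(n)$ is always within $2^{-10}$ of an integer.

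Our argument also needs one summand whose digits are already understood. It handles $n^6+\tau(n)$, but it does not decide whether $|\tau(n)|$ itself generates a normal number.

\end{document}
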